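\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Ergodicity of Nonsingular Poisson Suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an action of a locally compact group $G$ on an infinite measure space $(X,\mu)$ whose Poisson suspension $T_*$ is nonsingular.
For Abelian $G$ we show that $T_*$ is ergodic if and only if it is weakly mixing, if and only if $T_*\times T$ has no invariant subset of finite positive measure.
This supplies the ergodicity criterion left open by Danilenko, Kosloff and Roy.
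For arbitrary $G$ and $T$ without rigid sets, a critical intensity separates weak mixing from total dissipativeness.
Examples show that the criterion fails in both directions for non-Abelian groups, and that a conservative suspension of an ergodic transformation need not be ergodic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ergodicity of Poisson suspensions: what is known}
Throughout, $G$ is a non-compact locally compact second countable group with left Haar measure $\lambda$, and $(X,\mu)$ is a non-atomic standard $\sigma$-finite measure space with $\mu(X)=\infty$.
We fix a nonsingular $G$-action $T=(T_g)_{g\in G}$ on $X$ such that
$$
\sqrt{a_g}-1\in L^2(\mu)\quad\text{for each $g\in G$, where }a_g:=\frac{d\mu\circ T_g}{d\mu}.
$$
In the notation of \cite{DKR1}, $T_g\in\Aut_2(X,\mu)$.
It is shown there that this is exactly the condition under which the Poisson suspension $T_*$ is nonsingular on the Poisson space $(X^*,\mu^*)$.
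Its Radon--Nikodym cocycle is denoted by $w_g:=d\mu^*\circ(T_g)_*/d\mu^*$.

Let us call an invariant subset of finite positive measure a \emph{finite part} of an action.
If $T$ preserves $\mu$ then, classically, $T_*$ is ergodic if and only if it is weakly mixing, if and only if $T$ has no finite part (see \cite{Roy}, and \cite{AR} for general groups).
In the nonsingular case, \cite[Theorem~E]{DKR1} decides when $T_*$ has an absolutely continuous invariant probability and when it is of zero type, and gives a sufficient condition for total dissipativeness.
The authors point out that they have no criterion for ergodicity, and they exhibit an ergodic $T$ with totally dissipative $T_*$.
Our purpose is to complete that theorem with such a criterion.

The ergodicity results that we know of are of two kinds.
Some concern specially constructed or generic actions \cite{DKR2,DK,Da2,BV}.
The others concern nonsingular Bernoulli actions, which include the suspensions of free totally dissipative actions.
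A dichotomy between dissipativeness and weak mixing was proved in \cite{BKV} for countable Abelian groups and two symbols, and a version for $\ZZ$ and arbitrary base spaces in \cite{BV}.
For a class of suspensions of the translation action of an amenable group on itself, total dissipativeness or ergodicity was proved in \cite{AP2}.

A phase transition in the intensity was found in \cite[Theorem~C]{DKR2}.
It concerns conservativeness only, for $G=\ZZ$ and uniformly bounded $\log a_g$.
Transitions from weak mixing to dissipativeness are known for Gaussian actions \cite{AIM,MV} and, under a boundedness assumption on the derivatives, for Bernoulli actions \cite{Be}.
We assume neither dissipativeness of $T$ nor any bound on $a_g$.

\subsection{Main results}
A nonsingular action is \emph{weakly mixing} if its product with each ergodic probability preserving action is ergodic.
By $T_*\times T$ we mean the diagonal action on $(X^*\times X,\mu^*\otimes\mu)$.

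\begin{mainthm}\label{A}
Let $G$ be Abelian and let $(\Phi_n)$ be a F{\o}lner sequence of compact subsets of $G$.
The following are equivalent.
\begin{enumerate}
\item $T_*$ is ergodic.
\item $T_*$ is weakly mixing.
\item $T_*\times T$ has no finite part.
\item For each $B\subset X$ of finite measure, as $n\to\infty$,
$$
\int_{X^*}\frac{\iint_{\Phi_n\times\Phi_n}w_k(\omega)w_l(\omega)\,\omega(T_k^{-1}B\cap T_l^{-1}B)\,d\lambda(k)\,d\lambda(l)}{\lambda(\Phi_n)\int_{\Phi_n}w_k(\omega)\,d\lambda(k)}\,d\mu^*(\omega)\to0.
$$
\end{enumerate}
\end{mainthm}

If $T$ preserves $\mu$ then (4) says that the averages of $\mu(T_k^{-1}B\cap T_l^{-1}B)$ tend to $0$, and we recover the classical criterion.

A set $A\subset X$ is \emph{rigid} if $0<\mu(A)<\infty$ and $\liminf_{g\to\infty}\mu(A\triangle T_gA)=0$ (cf.\ \cite{Roy}).
Each finite part of $T$ is rigid.
There are no rigid sets if $\mu(A\cap T_gA)\to0$ as $g\to\infty$ for all $A$ of finite measure, or if $T$ is mixing for an equivalent invariant probability.

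\begin{mainthm}\label{B}
Let $G$ be Abelian and let $T$ have no finite part.
\begin{itemize}
\item[(i)] $T_*$ is either conservative or totally dissipative.
\item[(ii)] If the conservative part of $T$ contains no rigid set (for instance, if $T$ is totally dissipative) then $T_*$ is either weakly mixing or totally dissipative.
\end{itemize}
\end{mainthm}

We now pass to arbitrary groups, amenable or not.
Put $\mu_t:=t\mu$ for $t>0$.

\begin{mainthm}\label{C}
Let $G$ be arbitrary.
\begin{itemize}
\item[(i)] If $T_*\times T$ has no finite part with respect to $\mu_t^*\otimes\mu$ then $(X^*,\mu_s^*,T_*)$ is weakly mixing for each $s<t$.
\item[(ii)] If $T$ has no rigid sets then there is $t_c\in[0,\infty]$ such that $(X^*,\mu_t^*,T_*)$ is weakly mixing for $t<t_c$ and totally dissipative for $t>t_c$.
\end{itemize}
\end{mainthm}

In particular, for Abelian $G$, ergodicity at one intensity implies ergodicity at all smaller ones.
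Proposition~\ref{explicit} bounds $t_c$ in terms of $T$ alone.

It is natural to ask whether the condition on rigid sets, or commutativity, can be dropped from Theorems~\ref{A} and \ref{B}.
Neither can.

\begin{mainthm}\label{D}\
\begin{itemize}
\item[(i)] There is an ergodic transformation $T\in\Aut_2(X,\mu)$ such that $(X^*,\mu_t^*,T_*)$ is conservative and non-ergodic for every $t>0$.
\item[(ii)] Each of the implications $(1)\Rightarrow(3)$ and $(3)\Rightarrow(1)$ of Theorem~\ref{A} fails for some countable group.
The second fails for a locally finite group.
Thus one cannot take $s=t$ in Theorem~\ref{C}(i).
\item[(iii)] The free group $\mathbb F_2$ has a totally dissipative action $T$ without finite parts such that, for each $t<\log3$, both the conservative and the dissipative part of $(X^*,\mu_t^*,T_*)$ have positive measure.
\end{itemize}
\end{mainthm}

We do not decide whether, for non-Abelian $G$ and $T$ without rigid sets, $T_*$ is always weakly mixing or totally dissipative at $t=t_c$.
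We do not study Krieger types.

Several ideas are borrowed.
The averaging operators of Section~\ref{abelian} are those of \cite{BKV}.
The idea of showing that invariant functions survive a finite rearrangement of a configuration comes from \cite{Ko,Da1,BKV}.
Thinning plays for us the role of the rotation trick of \cite{AIM} (see also \cite{Be}), and Lemma~\ref{recurrence} is the recurrence argument of \cite{SW}.
What we add is the use of $T_*\times T$, viewed as the space of configurations with a marked point.

\subsection{Sections overview}
Section~\ref{prelim} collects facts on adding a point to a configuration and on the Hopf decomposition.
Theorems~\ref{A} and \ref{B} are proved in Section~\ref{abelian}, Theorem~\ref{C} in Section~\ref{general}, and Theorem~\ref{D} in Section~\ref{examples}.

\section{Marked configurations and recurrence}\label{prelim}

We write $gx$ and $g\omega$ for $T_gx$ and $(T_g)_*\omega$, and identify a configuration with its set of atoms.
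Invariance is understood mod $0$, and Radon--Nikodym cocycles are chosen jointly Borel.
By $(Y,\nu)$ we always denote a probability preserving $G$-space.
All statements of this section apply to $\mu_t$ as well as to $\mu$.

\subsection{Adding a point}
The Mecke formula \cite[Theorem~4.1]{LP} states that for measurable $f\ge0$,
\begin{equation}\label{mecke}
\int_{X^*}\sum_{x\in\omega}f(\omega-\delta_x,x)\,d\mu^*(\omega)=\int_{X^*\times X}f\,d(\mu^*\otimes\mu).
\end{equation}
Hence the equivariant map
$$
p:X^*\times X\to X^*,\qquad p(\omega,x):=\omega+\delta_x,
$$
is nonsingular, i.e.\ preimages of null sets are null.

For $\epsilon>0$, the set $X_{g,\epsilon}:=\{|\log a_g|>\epsilon\}$ has finite measure.
By \cite[Corollary~4.1]{DKR1},
\begin{equation}\label{RN}
\log w_g(\omega)=\lim_{\epsilon\to0}\Big(\int_{X_{g,\epsilon}}\log a_g\,d\omega-\int_{X_{g,\epsilon}}(a_g-1)\,d\mu\Big)
\end{equation}
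in probability.
If $a_g-1\in L^1(\mu)$ then $T_g\in\Aut_2(X,\mu)$ automatically and $w_g(\omega)=e^{-\int(a_g-1)d\mu}\prod_{x\in\omega}a_g(x)$.
Let $w_g^t$ denote the cocycle for the intensity $\mu_t$.
Passing to a.e.\ convergent subsequences in \eqref{RN}, we obtain
\begin{equation}\label{mult}
w_g(\omega+\delta_x)=w_g(\omega)a_g(x),\qquad w_g^{s+t}(\omega+\omega')=w_g^s(\omega)w_g^t(\omega')
\end{equation}
almost everywhere.
Thus the Radon--Nikodym cocycle of $T_*\times T$ is $w_g\circ p$.
Note also that each $T_g$ preserves the class of sets of finite measure, since $a_g\le2+2(\sqrt{a_g}-1)^2$.

\begin{lem}\label{insertion}
Let $F$ be a bounded measurable function on $X^*\times Y$.
\begin{itemize}
\item[(a)] If $F(\omega+\delta_x,y)=F(\omega,y)$ for a.e.\ $(\omega,y,x)$ then $F$ depends only on $y$.
\item[(b)] The same conclusion holds if $T$ has no finite part and, for each $h\in G$, $F(\omega+\delta_{hx},y)=F(\omega+\delta_x,y)$ a.e.
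\end{itemize}
\end{lem}

\begin{proof}
Claim (a) follows from the Poincar\'e inequality \cite[Theorem~18.7]{LP}:
$$
\operatorname{Var}f\le\iint|f(\omega+\delta_x)-f(\omega)|^2\,d\mu^*(\omega)\,d\mu(x).
$$

For (b), put $u(x):=\iint|F(\omega+\delta_x,y)-F(\omega,y)|\,d\mu^*d\nu$.
This function is $T$-invariant.
Given $\epsilon>0$, choose a set $B$ of finite measure and a function $f$, depending only on $\omega|_B$ and $y$, with $\|F-f\|_2<\epsilon/3$.
If $A\cap B=\emptyset$ and $\mu(A)=1$ then, by \eqref{mecke} and the Cauchy--Schwarz inequality,
$$
\int_Au\,d\mu\le\iint|F-f|\,(\omega(A)+1)\,d\mu^*d\nu\le(\sqrt2+1)\|F-f\|_2<\epsilon.
$$
Hence the invariant set $\{u>\epsilon\}$ has measure at most $\mu(B)+1$, and so it is null.
Thus $u=0$ and (a) applies.
\end{proof}

\subsection{Hopf decomposition and rigid sets}
Let $(Z,\zeta)$ be a $\sigma$-finite nonsingular $G$-space with Radon--Nikodym cocycle $v_g$.
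Put $\Sigma f(z):=\int_Gf(gz)v_g(z)\,d\lambda(g)$.
By \cite[Theorems~A and B]{AP1}, $Z$ splits into an invariant conservative part $C$ and an invariant dissipative part $D$ with the following properties.
\begin{itemize}
\item[(H1)] If $f>0$ then $\Sigma f=\infty$ a.e.\ on $C$. If $0\le f\in L^1(\zeta)$ then $\Sigma f<\infty$ a.e.\ on $D$.
\item[(H2)] If $A\subset C$ then $\lambda\{g:g^{-1}z\in A\}=\infty$ for a.e.\ $z\in A$. The set $D$ is a countable union of sets $W$ with $\lambda\{g:g^{-1}z\in W\}<\infty$ for a.e.\ $z$.
\end{itemize}
The action is \emph{conservative} if $D$ is null and \emph{totally dissipative} if $C$ is null.
Taking preimages of the sets $W$, we deduce from (H2):
\begin{itemize}
\item[(H3)] A nonsingular equivariant map sends the conservative part into the conservative part.
\end{itemize}
We denote by $C_t=\{\omega:\int_Gw_g^t(\omega)\,d\lambda(g)=\infty\}$ the conservative part of $(X^*,\mu_t^*,T_*)$.

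\begin{lem}\label{recurrence}
Let $Z$ be a conservative $G$-space and let $E\subset Z\times X$ be an invariant set whose sections $E_z$ have finite measure.
Then a.e.\ $E_z$ is either null or rigid.
\end{lem}

\begin{proof}
The sets of finite measure form a separable metric space under $\mu(A\triangle B)$, and $z\mapsto E_z$ is a measurable map into it.
For a.e.\ $z$ we have $E_{g^{-1}z}=T_g^{-1}E_z$ for $\lambda$-a.e.\ $g$.
Apply (H2) to $\{z:E_z\in U\}$ for each $U$ in a countable base.
It follows that for a.e.\ $z$ and each neighborhood $U$ of $E_z$, the set $\{g:T_g^{-1}E_z\in U\}$ is not relatively compact.
\end{proof}

\begin{lem}\label{nofinite}
If the conservative part $X_c$ of $T$ contains no rigid set then $p^{-1}(C_1)$ contains no finite part of $T_*\times T$.
\end{lem}

\begin{proof}
Let $E\subset p^{-1}(C_1)$ be invariant and of finite measure.
By \eqref{mult}, $\Sigma1_E=\int_Gw_g\circ p\,d\lambda=\infty$ on $E$.
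By (H1), $E$ lies in the conservative part of $T_*\times T$.
Applying (H3) to the two coordinate projections, we get $E\subset C_1\times X_c$.
Lemma~\ref{recurrence} with $Z=C_1$ now shows that a.e.\ section $E_\omega$ is null.
\end{proof}

\section{Ergodicity criterion for Abelian groups}\label{abelian}

In this section $G$ is Abelian.
We let $Z:=X^*\times Y$ with the measure $P:=\mu^*\otimes\nu$, and $\widehat Z:=Z\times X$ with the measure $P\otimes\mu$.
We also write $p$ for the map $\widehat Z\to Z$, $(\omega,y,x)\mapsto(\omega+\delta_x,y)$.
For $h\in G$, set
$$
S_h(\omega,y,x):=(\omega,y,hx).
$$
This nonsingular map commutes with the $G$-action on $\widehat Z$, whose cocycle is $v_g(z)=w_g(\omega)a_g(x)$ for $z=(\omega,y,x)$.
Since $a_g(hx)a_h(x)=a_{gh}(x)=a_h(gx)a_g(x)$, we have
\begin{equation}\label{key}
v_g(S_hz)=v_g(z)\,\frac{a_h(gx)}{a_h(x)}.
\end{equation}

\subsection{Averaging operators}
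Consider either of the spaces $Z$ and $\widehat Z$, with its measure $\zeta$ and cocycle $v_g$.
The function $d_n:=\lambda(\Phi_n)^{-1}\int_{\Phi_n}v_k\,d\lambda(k)$ is finite a.e.
Indeed, it is integrable in the case of $Z$, and the case of $\widehat Z$ follows by composing with $p$.
For bounded $\varphi$, put
$$
M_n\varphi(z):=\frac{\int_{\Phi_n}\varphi(lz)v_l(z)\,d\lambda(l)}{\int_{\Phi_n}v_l(z)\,d\lambda(l)},\qquad
\theta_n\varphi(z):=\frac1{\lambda(\Phi_n)}\int_{\Phi_n}M_n\varphi(k^{-1}z)\,d\lambda(k).
$$
By the cocycle identity,
\begin{equation}\label{pi}
M_n\varphi(k^{-1}z)=\int\varphi(gz)\,d\pi_{n,k,z}(g),
\end{equation}
where $\pi_{n,k,z}$ is the probability on $\Phi_nk^{-1}$ with density proportional to $g\mapsto v_g(z)$.
The operator $\theta_n$ is positive and fixes all bounded invariant functions.
A change of variables gives, for bounded $\varphi,\psi\ge0$,
\begin{equation}\label{form}
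\int\psi\,\theta_n\varphi\,d\zeta=\int M_n\psi\,M_n\varphi\,d_n\,d\zeta.
\end{equation}
Hence $\theta_n$ is symmetric, preserves integrals and contracts the $L^1$-norm.
Finally, \eqref{mult} implies that $\theta_n(f\circ p)=(\theta_nf)\circ p$.

\begin{lem}\label{escape}
Suppose that $T_*\times T$ has no finite part.
If $\mu(B)<\infty$ then $\theta_n1_{Z\times B}\to0$ in $L^1(Q)$ for each finite measure $Q\ll P\otimes\mu$.
\end{lem}

\begin{proof}
Each non-negative integrable invariant function on $\widehat Z$ vanishes.
Indeed, integrating out $y$ gives such a function on $X^*\times X$, and its superlevel sets are invariant and of finite measure.

The functions $u_n:=\theta_n1_{Z\times B}$ take values in $[0,1]$ and have integral $\mu(B)$.
By the definition of $\theta_n$,
$$
\|u_n\circ g-u_n\|_\infty\le\lambda(\Phi_n\triangle g^{-1}\Phi_n)/\lambda(\Phi_n)\to0.
$$
So each weak$^*$ limit point of $(u_n)$ in $L^\infty$ is non-negative, integrable and invariant.
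Thus $u_n\to0$ weak$^*$, which is the claim because $u_n\ge0$.
\end{proof}

\subsection{Moving one point of a configuration}

\begin{prop}\label{move}
Suppose that $T_*\times T$ has no finite part.
Then $F\circ p\circ S_h=F\circ p$ for each bounded invariant function $F$ on $Z$ and each $h\in G$.
\end{prop}

\begin{proof}
We may assume that $F$ takes values in $[-1,1]$.
Fix a probability $Q\sim P\otimes\mu$.
Let $f:Z\to[-1,1]$ depend only on $y$ and $\omega|_{B_0}$, where $\mu(B_0)<\infty$.

\emph{Claim.} $(\theta_nf)\circ p-(\theta_nf)\circ p\circ S_h\to0$ in $Q$-measure.

Fix $\delta>0$ and consider the set of finite measure
$$
B:=B_0\cup T_h^{-1}B_0\cup\{|\log a_h|>\delta\}.
$$
Let $z=(\omega,y,x)$ and $z':=S_hz$.
Call $g$ \emph{good} if $gx\notin B$.
For good $g$, neither $gx$ nor $hgx$ is in $B_0$, and so
$$
f(p(gz))=f(g\omega,gy)=f(p(gz')).
$$
Let $\beta$ and $\beta'$ be the masses that $\pi_{n,k,z}$ and $\pi_{n,k,z'}$ give to the remaining $g$.
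Conditioning these two probabilities on the good set changes the integrals in \eqref{pi}, for $\varphi=f\circ p$, by at most $2\beta$ and $2\beta'$ respectively.
By \eqref{key}, the density of one conditioned measure with respect to the other lies in $[e^{-2\delta},e^{2\delta}]$.
Therefore
$$
|M_n(f\circ p)(k^{-1}z)-M_n(f\circ p)(k^{-1}z')|\le2\beta+2\beta'+e^{2\delta}-1.
$$
(If $\beta=1$, this is trivial.)
Averaging over $k\in\Phi_n$, we obtain
$$
|\theta_nf(pz)-\theta_nf(pz')|\le2\theta_n1_{Z\times B}(z)+2\theta_n1_{Z\times T_hB}(z')+e^{2\delta}-1.
$$
The first two terms tend to $0$ in $L^1(Q)$ by Lemma~\ref{escape}.
As $\delta$ is arbitrary, the claim follows.

Now $\|\theta_nf-F\|_{L^1(P)}\le\|f-F\|_{L^1(P)}$ for all $n$, and $f$ can be chosen arbitrarily close to $F$.
The images of $Q$ under $p$ and $p\circ S_h$ are absolutely continuous with respect to $P$.
Hence, uniformly in $n$, the two functions in the claim are as close in $Q$-measure to $F\circ p$ and $F\circ p\circ S_h$ as we wish.
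\end{proof}

\subsection{Proof of Theorem~\ref{A}}
The implication $(2)\Rightarrow(1)$ is trivial.

$(3)\Rightarrow(2)$.
If $A$ is a finite part of $T$ then $X^*\times A$ is a finite part of $T_*\times T$.
So $T$ has no finite part.
By Proposition~\ref{move} and Lemma~\ref{insertion}(b), each bounded invariant function on $X^*\times Y$ depends only on $y$.
It is constant if $Y$ is ergodic.

From now on $Y$ is a singleton and $m:=\mu^*\otimes\mu$.

$(3)\Leftrightarrow(4)$.
Let $b:=1_{X^*\times B}$.
By \eqref{form} and \eqref{mecke}, the integral in (4) equals $\int b\,\theta_nb\,dm$.
So (3) implies (4) by Lemma~\ref{escape}.
Conversely, let $E$ be a finite part.
Then $\theta_n1_E=1_E$, and the Cauchy--Schwarz inequality for the form \eqref{form} gives
$$
m(E\cap(X^*\times B))^2\le m(E)\int b\,\theta_nb\,dm.
$$
The left-hand side is positive for a suitable $B$, so (4) fails.

$(1)\Rightarrow(3)$.
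For an invariant set $E\subset X^*\times X$, put
$$
K_E(\omega):=\{x\in\omega:(\omega-\delta_x,x)\in E\}.
$$
Then $K_E(g\omega)=gK_E(\omega)$.
By ergodicity the cardinality of $K_E(\omega)$ is constant, and by \eqref{mecke} it equals $m(E)$.
Thus $m$ takes values in $\ZZ_+\cup\{\infty\}$ on the invariant sets.

Suppose that (3) fails, and let $E$ be a finite part of the least measure.
It is an atom of the $\sigma$-algebra of invariant sets, and hence so is each $S_hE$.
Therefore $S_hE$ either equals $E$ or is disjoint from it.
The subgroup $H:=\{h:S_hE=E\}$ has countable index because $m$ is $\sigma$-finite.
Put $J:=G/H$.

For a.e.\ $\omega$, the section $E_\omega$ has finite measure and its translates by a fixed system of coset representatives are pairwise disjoint.
It is also invariant under a countable dense subgroup of $H$, and hence under $H$ by the weak continuity of $T$.
Since
$$
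\int m(E\cap(X^*\times E_\omega))\,d\mu^*(\omega)=\int_X\mu^*\{\omega:(\omega,x)\in E\}^2\,d\mu(x)>0,
$$
we can choose such a section $A$ with $m(E\cap(X^*\times A))>0$.
The sets $A_{gH}:=T_gA$ are disjoint and of finite measure, and $G$ permutes them by translation on $J$.

Let $J(\omega):=\{j\in J:K_E(\omega)\cap A_j\ne\emptyset\}$.
This set is finite and $J(g\omega)=gJ(\omega)$.
It is non-empty with positive probability, and hence almost surely.
The finite set of sequences
$$
\big\{(\omega(A_{ij}))_{i\in J}:\ j\in J(\omega)\big\}\subset\ZZ_+^J
$$
is an invariant function of $\omega$, so it is a.s.\ constant.
Consequently the random sequence $(\omega(A_i))_{i\in J}$ takes only countably many values, and its law has an atom.

The terms of this sequence are independent Poisson variables.
The atoms of the Poisson law with parameter $c$ are at most $e^{-\min(c,1)}$.
Therefore $\sum_i\min(\mu(A_i),1)<\infty$, and $X_0:=\bigsqcup_iA_i$ is a finite part of $T$.
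But then $\omega\mapsto\omega(X_0)$ is a non-constant invariant function, which contradicts (1).
\qed

\subsection{Proof of Theorem~\ref{B}}
(i) Fix $h\in G$ and regard $a_h$ as a function on $X^*\times X$.
By \eqref{mult} and \eqref{key}, for a.e.\ $z=(\omega,x)$,
$$
\int_Gw_g(pS_hz)\,d\lambda(g)=\frac{\Sigma a_h(z)}{a_h(x)}.
$$
Suppose that $pz\in C_1$, i.e.\ $\Sigma1(z)=\infty$.
We claim that $\Sigma a_h(z)=\infty$.
On the conservative part of $T_*\times T$, this holds by (H1).
On the dissipative part, $\Sigma1_{X^*\times B}<\infty$ for the set $B:=\{a_h<1/2\}$ of finite measure, and so
$$
\Sigma a_h(z)\ge\tfrac12\big(\Sigma1(z)-\Sigma1_{X^*\times B}(z)\big)=\infty.
$$
Thus $S_h$ maps $p^{-1}(C_1)$ into itself.
The same holds for $h^{-1}$, so $1_{C_1}\circ p\circ S_h=1_{C_1}\circ p$.
By Lemma~\ref{insertion}(b), $C_1$ is null or conull.

(ii) If $C_1$ is conull then $T_*\times T$ has no finite part by Lemma~\ref{nofinite}.
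It remains to apply Theorem~\ref{A}.
\qed

\section{Phase transition for arbitrary groups}\label{general}

\subsection{Thinning}
Fix $0<s<t$.
Let $\omega$, $\omega'$ and $y$ be independent, with laws $\mu_s^*$, $\mu_{t-s}^*$ and $\nu$.
Then $\sigma:=\omega+\omega'$ has law $\mu_t^*$.
Given $\sigma$, the configuration $\omega$ is obtained by keeping each point of $\sigma$ independently with probability $q:=s/t$.

\begin{lem}\label{thinning}
Let $N$ be an invariant subset of $(X^*,\mu_t^*)$ such that $p^{-1}(N)$ contains no finite part of $T_*\times T$.
Let $F$ be a bounded real invariant function on $(X^*\times Y,\mu_s^*\otimes\nu)$, and put
$$
E_{\omega,y}:=\{x\in X:F(\omega+\delta_x,y)\ne F(\omega,y)\}.
$$
Then for a.e.\ $(\omega,y)$,
$$
e^{-(t-s)\mu(E_{\omega,y})}\ge\PP(\omega+\omega'\in N\mid\omega).
$$
\end{lem}

\begin{proof}
For a finite set $I\subset\sigma$, let
$$
\chi_I:=\prod_{x\in I}\frac{1_{\{x\in\omega\}}-q}{\sqrt{q(1-q)}},\qquad\widehat F(\sigma,y,I):=\EE[F(\omega,y)\chi_I\mid\sigma,y].
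$$
Given $\sigma$, the functions $\chi_I$ form an orthonormal basis in the $L^2$-space of thinnings of $\sigma$.
For $x\in\sigma$, define
$$
\psi(\sigma,x):=\int_Y\sum_{I\ni x}\frac{\widehat F(\sigma,y,I)^2}{|I|}\,d\nu(y).
$$
One sees that $\psi$ is measurable by using a Borel enumeration of the atoms of $\sigma$.
By Parseval's identity,
\begin{equation}\label{parseval}
\sum_{x\in\sigma}\psi(\sigma,x)=\int_Y\operatorname{Var}(F(\omega,y)\mid\sigma,y)\,d\nu(y)\le\|F\|_\infty^2.
\end{equation}
Thinning commutes with $G$, and $F$ and $\nu$ are invariant.
Hence $\psi(g\sigma,gx)=\psi(\sigma,x)$.
By \eqref{mecke} and \eqref{parseval}, $(\sigma,x)\mapsto\psi(\sigma+\delta_x,x)$ is an integrable invariant function on $(X^*\times X,\mu_t^*\otimes\mu)$.
It must therefore vanish on $p^{-1}(N)$.

Thus the variance in \eqref{parseval} is $0$ for a.e.\ $(\sigma,y)\in N\times Y$, i.e.\ $F(\omega,y)$ is a.s.\ the same for all thinnings $\omega$ of $\sigma$.
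The law of the thinning is quasi-invariant under changing the decision at one point.
So, almost surely on $\{\sigma\in N\}$, we have $F(\omega+\delta_x,y)=F(\omega,y)$ for every $x\in\omega'$, that is, $\omega'(E_{\omega,y})=0$.
Given $(\omega,y)$, the last event has probability $e^{-(t-s)\mu(E_{\omega,y})}$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
(i) Lemma~\ref{thinning} with $N=X^*$ gives $\mu(E_{\omega,y})=0$ a.e.
By Lemma~\ref{insertion}(a), each bounded invariant function on $X^*\times Y$ depends only on $y$.

(ii) Let $t_c:=\sup\{t:\mu_t^*(C_t)>0\}$, with $\sup\emptyset=0$.
It suffices to prove weak mixing at $s$ whenever $s<t$ and $\mu_t^*(C_t)>0$.
Put
$$
C':=\{\omega:\PP(\omega+\omega'\in C_t\mid\omega)>0\}.
$$
This set has positive $\mu_s^*$-measure, and it is invariant because $\mu_{t-s}^*$ is quasi-invariant.
By \eqref{mult}, the conservative part of the diagonal action on the pairs $(\omega,\omega')$ is $\{\omega+\omega'\in C_t\}$.
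By (H3), $C'\subset C_s$.
Hence $C'\times Y$ is conservative.

By Lemma~\ref{nofinite}, we may apply Lemma~\ref{thinning} with $N=C_t$.
It shows that, for each bounded invariant $F$, the sets $E_{\omega,y}$ have finite measure for a.e.\ $(\omega,y)\in C'\times Y$.
They are the sections of an invariant set, and $T$ has no rigid sets.
So they are null by Lemma~\ref{recurrence}:
\begin{equation}\label{onC}
F(\omega+\delta_x,y)=F(\omega,y)\quad\text{for a.e.\ }(\omega,y,x)\in C'\times Y\times X.
\end{equation}

It remains to show that $C'$ is conull.
By \eqref{onC} for $F=1_{C'}$, if $\omega\in C'$ then $\omega+\delta_x\in C'$ for a.e.\ $x$.
If $\omega\notin C'$ then $\omega+\omega'\notin C_t$ for a.e.\ $\omega'$.
As $p$ is nonsingular, $\omega+\omega'+\delta_x\notin C_t$ for a.e.\ $(\omega',x)$, and so $\omega+\delta_x\notin C'$ for a.e.\ $x$.
By Lemma~\ref{insertion}(a), $C'$ is conull.
Now \eqref{onC} and Lemma~\ref{insertion}(a) give weak mixing.
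\qed

\subsection{An explicit condition}
By \cite[Theorem~E]{DKR1}, $(X^*,\mu_t^*,T_*)$ is totally dissipative if $\int_Ge^{-\frac t2\|\sqrt{a_g}-1\|_2^2}\,d\lambda(g)<\infty$.
This bounds $t_c$ from above.
Here is a bound from below.
Its conservativeness part is a variant of \cite[Proposition~3.4]{DKR2}.

\begin{prop}\label{explicit}
Let $b(g):=\int_X(a_g-1)^2a_g^{-1}\,d\mu\in[0,\infty]$ and suppose that $\int_Ge^{-tb(g)}\,d\lambda(g)=\infty$.
Then $(X^*,\mu_t^*,T_*)$ is conservative.
If $T$ has no rigid sets then $(X^*,\mu_s^*,T_*)$ is weakly mixing for all $s<t$, and also for $s=t$ when $G$ is Abelian.
\end{prop}

\begin{proof}
We may assume that $t=1$.
By \eqref{RN}, the formula for the Laplace transform of a Poisson process and Fatou's lemma, $\EE[w_g^{-1}]\le e^{b(g)}$.
Let $K\subset\{b<\infty\}$ have finite positive Haar measure.
By the Cauchy--Schwarz inequality,
$$
\Big(\int_Ke^{-b}\,d\lambda\Big)^2\le\int_Gw_g\,d\lambda(g)\int_Ke^{-2b(g)}w_g^{-1}\,d\lambda(g).
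$$
Hence $\EE\big[(\int_Gw_g\,d\lambda)^{-1}\big]\le(\int_Ke^{-b}\,d\lambda)^{-1}$, which can be made arbitrarily small.
So $T_*$ is conservative.
The rest follows from Theorems~\ref{C}(ii) and \ref{B}(ii).
\end{proof}

\section{Examples}\label{examples}

In all examples $a_g-1\in L^1(\mu)$, so the suspensions are nonsingular.

\subsection{A conservative non-ergodic suspension of an ergodic transformation}
We prove Theorem~\ref{D}(i).
Let $X$ be the group of $2$-adic integers with Haar probability $\rho$, and let $Tx:=x+1$.
Put $Q_0:=1$ and $\rho_0:=\rho$.
For $k\ge1$, let $\ell_k:=4^kQ_{k-1}$, let $L_k$ be the maximum of the density of $\rho_0+\dots+\rho_{k-1}$ with respect to $\rho$, and choose a power of two $Q_k\ge5\cdot2^kL_k^2\ell_k$.
Then set
$$
B_k:=\{x:x\bmod Q_k\in\{0,\dots,\ell_k-1\}\},\qquad\rho_k:=k\,\rho(\,\cdot\mid B_k).
$$
Since $\sum_k\rho(B_k)<\infty$, the infinite measure $\mu:=\sum_{k\ge0}\rho_k$ is $\sigma$-finite and equivalent to $\rho$.
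So $T$ is ergodic.

Let $|x|_k$ be the distance from $x\bmod Q_k$ to $0$ in the cycle $\ZZ/Q_k\ZZ$.
Then
$$
\|a_n-1\|_{L^1(\mu)}\le\sum_{k\ge1}2k\,|n|_k/\ell_k<\infty.
$$
For $n=Q_j$, this is at most $\sum_{k>j}2k4^{-k}$, which tends to $0$.
Fix $t>0$.
We have $\EE\sqrt{w^t_n}=e^{-\frac t2\|\sqrt{a_n}-1\|_2^2}$ (see \cite[\S6.2]{DKR1}), so $w^t_{Q_j}\to1$ in probability.
Hence $\sum_nw_n^t=\infty$ a.e., and $T_*$ is conservative.

Write $\omega=\sum_{k\ge0}\omega_k$, where the $\omega_k$ are independent Poisson processes with intensities $t\rho_k$.
Put $\sigma_k:=\omega_0+\dots+\omega_k$.
Call $k\ge1$ \emph{regular} if
\begin{itemize}
\item[(a)] $\omega_k\subset B_k\cap T^{-1}B_k$ and $\omega_k$ is not a singleton, and
\item[(b)] $|x|_k>2\ell_k$ for all $x\in\sigma_{k-1}$, and $|x-x'|_k\ge\ell_k$ for all distinct $x,x'\in\sigma_{k-1}$.
\end{itemize}
By counting the expected numbers of offending points and pairs, $k$ fails to be regular with probability at most
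$$
\eta_k:=tk/\ell_k+tke^{-tk}+(t+t^2)2^{-k}.
$$
So almost surely all large $k$ are regular.

For a finite set $\sigma\subset X$, let $R_k\sigma$ be obtained by deleting each $x\in\sigma$ for which there is another $x'\in\sigma$ with $|x-x'|_k<\ell_k$.
The map $R_k$ commutes with translations, and $R_k\sigma_k=\sigma_{k-1}$ for regular $k$.
Put $V_N(\omega):=\omega\setminus\bigcup_{k>N}B_k$.
If all $k>N$ are regular then $V_N(\omega)=\sigma_N$ and $V_N(T_*\omega)=\sigma_N+1$.
Therefore the finite sets $R_1R_2\cdots R_NV_N(\omega)$ a.s.\ stabilize as $N\to\infty$, and their eventual value $K(\omega)$ satisfies $K(T_*\omega)=K(\omega)+1$.
Thus the cardinality $|K(\omega)|$ is an invariant function.

We show that it is not constant.
Choose $n$ with $\sum_{k>n}\eta_k<\min(e^{-t},te^{-t})$, and condition on the event that $\omega_1,\dots,\omega_n$ are empty.
The bounds $\eta_k$ for $k>n$ remain valid.
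Hence, for each $i\in\{0,1\}$, with positive probability $\omega_0$ has exactly $i$ points and all $k>n$ are regular.
On this event $K(\omega)=\omega_0$.
\qed

\subsection{Failure of the criterion for non-Abelian groups}
We prove Theorem~\ref{D}(ii).

\emph{$(1)$ does not imply $(3)$.}
Let $X=(0,\infty)$ with Lebesgue measure.
Let $G$ be the countable group of increasing piecewise linear homeomorphisms of $X$ with compact support and finitely many rational breakpoints and slopes.
The set $\{(\omega,x):\omega((0,x])=0\}$ is invariant and has measure $1$, so (3) fails.

Fix $L,n\in\mathbb N$.
Near each point of the simplex $\{0<x_1<\dots<x_n<L\}$, every small rational translation of $\mathbb R^n$ is induced by an element of $G$ supported in $(0,L)$.
The simplex is connected, so the subgroup of such elements acts ergodically on it.
Taking $n=1$, we see that $T$ is ergodic.
It also follows that a bounded $T_*$-invariant function $F$ depends on $\omega|_{(0,L)}$ only through $\omega((0,L))$.
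As $L$ is arbitrary, $F(\omega+\delta_x)$ does not depend on $x$.
By Lemma~\ref{insertion}(b), $F$ is constant.

\emph{$(3)$ does not imply $(1)$.}
This example rests on the failure of the zero-one law for exchangeable events (cf.\ \cite{AlPi}).
Let $X=\bigsqcup_{n\ge3}X_n$, where $X_n=\{n\}\times[0,1]$ carries $c_n:=\log n+2\log\log n$ times Lebesgue measure.
Let $G$ be the group of finitary permutations of the first coordinate.
Since $\sum_ne^{-c_n}<\infty$, the invariant event ``$\omega(X_n)>0$ for all $n$'' has probability strictly between $0$ and $1$.
So (1) fails.

On the other hand, $\sum_nc_n^je^{-c_n}=\infty$ for each $j\ge1$.
Hence a.s., for each $j\ge1$, there are infinitely many $n$ with $\omega(X_n)=j$.
Let $E\subset X^*\times X$ be invariant and of finite measure.
Let $\kappa_n$ be the conditional expectation of $|\{x\in\omega\cap X_n:(\omega-\delta_x,x)\in E\}|$ given all the counts $\omega(X_i)$.
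By \eqref{mecke}, $\sum_n\kappa_n<\infty$ a.s.
On the event $\{\omega(X_n)=\omega(X_{n'})\}$, the transposition of $n$ and $n'$ preserves $\mu^*$ and all the counts, so $\kappa_n=\kappa_{n'}$ there.
Each positive value of $\kappa_n$ would thus be repeated infinitely often.
Hence all $\kappa_n$ vanish and $E$ is null.
\qed

\subsection{Failure of the Hopf dichotomy for the free group}
We prove Theorem~\ref{D}(iii).
Let $G=\mathbb F_2$ act on its $4$-regular Cayley tree, with base vertex $o$.
A \emph{half-tree} is one of the two components obtained by removing an edge.
Let $\mathcal H$ be the set of half-trees and let $X:=\mathcal H\times[0,1]$, with $G$ acting on the first coordinate.
On $\{H\}\times[0,1]$, let $\mu$ be $9^{-\operatorname{dist}(o,H)}$ times Lebesgue measure.

The action on $\mathcal H$ is free, so $T$ is totally dissipative.
Each orbit in $\mathcal H$ has infinitely many elements containing $o$, so $T$ has no finite part.

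The half-trees that miss $o$ have total mass $\sum_{d\ge1}4\cdot3^{d-1}9^{-d}<\infty$.
The measure $\mu\circ T_g$ is defined like $\mu$, with $g^{-1}o$ in place of $o$.
The two measures agree on the half-trees containing both vertices, and both are finite on the rest.
Hence $a_g-1\in L^1(\mu)$.
An automorphism of the tree that swaps $o$ and $g^{-1}o$ swaps the two measures, so $\int(a_g-1)\,d\mu=0$.
Thus $w_g^t(\omega)=\prod_{x\in\omega}a_g(x)$.

Let $I(\omega)$ be the set of vertices common to all half-trees occupied by $\omega$.
Then $I(g\omega)=gI(\omega)$.
The event $\{o\in I(\omega)\}$ has positive probability.
Conditionally on it, $I(\omega)$ is the cluster of $o$ in Bernoulli bond percolation with parameter $e^{-t}$.
If $t<\log3$ then this cluster is finite with positive probability and infinite with positive probability.

The action of $G$ on its non-empty finite subsets is totally dissipative.
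So, by (H3), the event that $I(\omega)$ is finite and non-empty lies in the dissipative part.
If $I(\omega)$ is infinite and contains $o$ then $w_g^t(\omega)=1$ for the infinitely many $g$ with $g^{-1}o\in I(\omega)$.
Hence this event lies in the conservative part.
\qed

\begin{thebibliography}{99}

\bibitem{AlPi} D.~Aldous and J.~Pitman, \emph{On the zero-one law for exchangeable events}, Ann. Probab. \textbf{7} (1979), 704--723.

\bibitem{AIM} Y.~Arano, Y.~Isono and A.~Marrakchi, \emph{Ergodic theory of affine isometric actions on Hilbert spaces}, arXiv:1911.04272.

\bibitem{AP1} N.~Avraham-Re'em and G.~Peterzil, \emph{The Hopf decomposition of locally compact group actions}, arXiv:2406.17137.

\bibitem{AP2} N.~Avraham-Re'em and G.~Peterzil, \emph{Uncountable hyperfiniteness and the random ratio ergodic theorem}, arXiv:2409.02781.

\bibitem{AR} N.~Avraham-Re'em and E.~Roy, \emph{Poissonian actions of Polish groups}, arXiv:2403.19567.

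\bibitem{Be} T.~Berendschot, \emph{Phase transitions for nonsingular Bernoulli actions}, arXiv:2210.05500.

\bibitem{BV} T.~Berendschot and S.~Vaes, \emph{Bernoulli actions of type $\mathrm{III}_0$ with prescribed associated flow}, arXiv:2106.02471.

\bibitem{BKV} M.~Bj\"orklund, Z.~Kosloff and S.~Vaes, \emph{Ergodicity and type of nonsingular Bernoulli actions}, arXiv:1901.05723.

\bibitem{Da1} A.~I.~Danilenko, \emph{Weak mixing for nonsingular Bernoulli actions of countable amenable groups}, arXiv:1807.05905.

\bibitem{Da2} A.~I.~Danilenko, \emph{Krieger's type for ergodic nonsingular Poisson actions of non-(T) locally compact groups}, arXiv:2105.06164.

\bibitem{DK} A.~I.~Danilenko and Z.~Kosloff, \emph{Krieger's type of nonsingular Poisson suspensions and IDPFT systems}, arXiv:2010.00405.

\bibitem{DKR1} A.~I.~Danilenko, Z.~Kosloff and E.~Roy, \emph{Nonsingular Poisson suspensions}, arXiv:2002.02207.

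\bibitem{DKR2} A.~I.~Danilenko, Z.~Kosloff and E.~Roy, \emph{Generic nonsingular Poisson suspension is of type $III_1$}, arXiv:2002.05094.

\bibitem{Ko} Z.~Kosloff, \emph{Proving ergodicity via divergence of ergodic sums}, arXiv:1802.07780.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2017.

\bibitem{MV} A.~Marrakchi and S.~Vaes, \emph{Nonsingular Gaussian actions: beyond the mixing case}, arXiv:2006.07238.

\bibitem{Roy} E.~Roy, \emph{Poisson suspensions and infinite ergodic theory}, arXiv:0801.2667.

\bibitem{SW} K.~Schmidt and P.~Walters, \emph{Mildly mixing actions of locally compact groups}, Proc. London Math. Soc. \textbf{45} (1982), 506--518.

\end{thebibliography}

\end{document}
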